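# A heat-kernel proof of the splitting theorem for mean convex subsets of RCD(0,N) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketterer proved that a connected region between disjoint mean convex boundaries in an RCD(0,N) space, one of them compact, is a product $[0,D]\times Y$ with $Y$ an RCD(0,N−1) space. We give a short proof. The Pythagorean identity is read off, pointwise, from near-equality in the log-Harnack inequality. No Hessian, regular Lagrangian flow, needle decomposition or earlier splitting theorem is used.

## 1. Introduction

Throughout, $(X,d,\mathfrak m)$ is an RCD(0,N) space with $1\le N<\infty$ and $\operatorname{supp}\mathfrak m=X$. In particular, $X$ is proper and geodesic.

A Lipschitz function $u$ is *superharmonic* on an open set $\Omega$ if $\int\langle\nabla u,\nabla\varphi\rangle\,d\mathfrak m\ge0$ for all Lipschitz $\varphi\ge0$ with compact support in $\Omega$. It is *harmonic* if both $u$ and $-u$ are superharmonic. We call $\Omega\ne X$ *mean convex* if $d(\cdot,X\setminus\Omega)$ is superharmonic on $\Omega$. This is "Laplace mean curvature bounded from below by $0$" in [K].

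For a connected open set $U$, let $d_U$ be its intrinsic distance. We say that $U$ *splits over* an open interval $I$ if the completion of $(U,d_U,\mathfrak m|_U)$ is isomorphic to a metric measure product $\bar I\times Y$, where $Y$ is RCD(0,N−1) if $N\ge2$ and a point if $N<2$.

**Theorem A** ([K, Theorem 1.1]). *Let $\Omega_1,\dots,\Omega_k$, $k\ge2$, be mean convex open sets whose complements $A_1,\dots,A_k$ are nonempty and pairwise disjoint. Let $\partial\Omega_2$ be compact. Assume that either*

*(a) $\bigcap_\alpha\Omega_\alpha$ is connected, or*

*(b) $\Omega_1\cap\Omega_2$ and all the $\Omega_\alpha$ are connected.*

*Then $k=2$, and $\Omega_1\cap\Omega_2$ splits over $(0,D)$, where $D=d(A_1,A_2)$.*

**On connectedness.** The statement printed in the introduction of [K] asks only that each $\Omega_\alpha$ be connected, but its proof in [K, §4.1] assumes (a). Some such assumption is necessary: the complements of three distinct points on a circle are connected and mean convex. The conclusion itself forces $\Omega_1\cap\Omega_2$ to be connected. So (a) is the version proved in [K], and (b) covers every instance of the printed hypotheses in which the conclusion can hold.

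### Previous proofs

For manifolds the theorem is due to Kasue [Ka]; see also Croke–Kleiner [CK]. As in Cheeger–Gromoll [CG], the maximum principle quickly gives a harmonic distance function $u$. In an RCD space, the difficulty is to pass from $u$ to a product structure.

- Gigli [G1, G2] did this for globally defined $u$. He shows that the gradient flow of $u$ preserves the measure, the Dirichlet energy and then the distance, and goes on to analyse the quotient.
- Ketterer needs a local version, which he takes from Ketterer–Kitabeppu–Lakzian [KKL, Corollary 4.16 and §§5–6]. That work proves $\operatorname{Hess}u=0$ and then studies the flow of $\nabla u$. Its tools include the measure-valued Bochner calculus and the Gigli–Tamanini second variation formula. This is the only earlier route to Theorem A that I know.
- Gigli–Marconi [GMa] prove a general splitting principle for globally defined functions with prescribed Hessian. It uses regular Lagrangian flows, and it does not lower the dimension bound of the factor.
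- The recent preprint [O] transfers distributional Hessian bounds to every geodesic. An argument based on it would still start from the Hessian.

### What is new

The new ingredient is Lemma 1, which replaces the whole passage through Hessians and flows by one entropy computation. Its model is the Cameron–Martin formula. In $\mathbb R^n$, multiplying the heat kernel at $x$ by the exponential of a linear function gives a multiple of the heat kernel at a translate $y$ of $x$. We show that this remains true in $X$ up to an error $e^{-c/t}$. Taking logarithms as $t\to0$ gives Pythagoras' theorem.

The product metric and measure then follow by elementary arguments. The curvature bound on $Y$ is proved directly, without a local-to-global theorem. The outcome is the following statement.

**Theorem B.** *Let $u:X\to\mathbb R$ be 1-Lipschitz, $I$ an open interval, and $U$ a connected component of $u^{-1}(I)$. Suppose that $u$ is harmonic on $U$. Suppose also that every point of $U$ lies on a **vertical line**, that is, a 1-Lipschitz curve $\gamma:I\to X$ with $u(\gamma(t))=t$. Then $U$ splits over $I$, with $U$ corresponding to $I\times Y$ and $u$ to the first coordinate.*

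Theorem B also gives the half-line theorem [K, Theorem 1.4] and Gigli's splitting theorem; see §5.

## 2. Standard facts used

The following facts hold on every RCD(0,N) space. None concerns products or equality cases of curvature inequalities.

**First-order calculus.** A superharmonic function that attains its minimum in a connected open set is constant there ([BB, Theorem 9.13] with [GMo, Theorem 4.3]). For locally Lipschitz $f$, the weak gradient $|\nabla f|$ equals the pointwise slope $\operatorname{lip}f$ almost everywhere. This is Cheeger's theorem [C], which applies by doubling and the Poincaré inequality [R].

**Heat flow.** Let $P_t=e^{t\Delta}$ be the heat semigroup. Its kernel $p_t(x,\cdot)$ is a positive continuous probability density. The Gaussian bounds [JLZ, Theorem 1.1 and Corollary 1.1] and the Bishop–Gromov inequality give Varadhan's asymptotics:

$$
p_t(x,\cdot)=e^{-(d^2(x,\cdot)+o(1))/4t},\qquad
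|\nabla p_t(x,\cdot)|\le e^{-(d^2(x,\cdot)+o(1))/4t}\ \text{ a.e.},
\tag{1}
$$

where $o(1)\to0$ uniformly on bounded sets as $t\downarrow0$. (The gradient bound is stated there for almost every $x$. It extends to all $x$ because $x\mapsto p_t(x,\cdot)$ is continuous into $W^{1,2}$.)

Wang's log-Harnack inequality states that $P_t\log f(y)\le\log P_tf(x)+d^2(x,y)/4t$ for bounded $f\ge0$ ([AGS, Lemma 4.6], [L, Proposition 4.1]). Taking $f=\min\{p_t(y,\cdot)/p_t(x,\cdot),\,j\}$ and letting $j\to\infty$ gives

$$
\int p_t(y,\cdot)\log\frac{p_t(y,\cdot)}{p_t(x,\cdot)}\,d\mathfrak m\le\frac{d^2(x,y)}{4t}.
\tag{2}
$$

For $u\ge0$ that is 1-Lipschitz with compact support, we have Herbst's bound

$$
P_t(e^{\lambda u})\le e^{\lambda P_tu+\lambda^2t}.
\tag{3}
$$

Indeed, $G(s)=P_s(e^{\lambda P_{t-s}u})(x)$ is continuous on $[0,t]$, and $G'(s)=\lambda^2P_s(e^{\lambda P_{t-s}u}|\nabla P_{t-s}u|^2)(x)$ by [AGS, Lemma 4.5]. The Bakry–Émery estimate $|\nabla P_su|^2\le P_s|\nabla u|^2\le1$ gives $G'\le\lambda^2G$.

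**Entropy.** Put $E_N(\mu)=\exp(-\operatorname{Ent}(\mu)/N)$, where $\operatorname{Ent}$ is the entropy relative to the reference measure and $e^{-\infty}=0$. By [EKS, Theorem 7], an infinitesimally Hilbertian space is RCD(0,N) if and only if any two measures of finite entropy in $\mathcal P_2$ are joined by a $W_2$-geodesic with

$$
E_N(\mu_t)\ge(1-t)E_N(\mu_0)+tE_N(\mu_1).
\tag{4}
$$

In $X$, a $W_2$-geodesic with an absolutely continuous endpoint is determined by its endpoints [GRS, Theorem 1.1]. It follows that (4) holds along *every* compactly supported $W_2$-geodesic of $X$. This is clear if both endpoints have finite entropy, and trivial if neither does. If just one does, approximate the other by measures of finite entropy supported in a fixed compact set. Then pass to the limit using compactness, uniqueness and the lower semicontinuity of $\operatorname{Ent}$.

## 3. The Pythagorean identity

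Given a 1-Lipschitz function $u$ on $X$, write

$$
h(x,z)=d^2(x,z)-(u(x)-u(z))^2 .
$$

**Lemma 1.** *Suppose that $|u(x)-u(y)|=d(x,y)$ and that $u$ is harmonic on $B_r(x)$ and on $B_r(y)$. Then $h(x,z)=h(y,z)$ for every $z\in B_r(y)$.*

*Proof.* Changing the sign of $u$ if necessary, assume $u(y)-u(x)=d(x,y)=:a$. Replace $u$ by $\min\{(u+C)^+,(C'-d(x,\cdot))^+\}$ with $C'\gg C\gg1$. On the two balls this only adds a constant. So we may assume that $u$ is nonnegative and compactly supported. Fix $z$ and numbers $\rho,\rho'$ with $d(y,z)<\rho<\rho'<r$.

*Step 1: the heat flow barely changes $u$ at $x$ and $y$.* Let $\chi$ be Lipschitz, equal to $0$ on $B_{\rho'}(x)$ and to $1$ outside a compact subset of $B_r(x)$. By harmonicity,

$$
\frac d{dt}P_tu(x)=-\int\langle\nabla u,\nabla p_t(x,\cdot)\rangle\,d\mathfrak m=-\int\langle\nabla u,\nabla(\chi\,p_t(x,\cdot))\rangle\,d\mathfrak m .
$$

The last integrand vanishes outside the compact set $\operatorname{supp}u\setminus B_{\rho'}(x)$. By (1), the integral has absolute value at most $e^{-\rho^2/4t}$ for small $t$. The same holds at $y$. Integrating in time gives, for small $t$,

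$$
P_tu(y)-P_tu(x)\ge a-2t\,e^{-\rho^2/4t}.
\tag{5}
$$

*Step 2: the tilted kernel at $x$ is close to the kernel at $y$.* Put $\lambda=a/2t$ and

$$
p=p_t(y,\cdot),\qquad q=e^{\lambda u-\lambda P_tu(x)-\lambda^2t}\,p_t(x,\cdot).
$$

By (3), $\int q\,d\mathfrak m\le1=\int p\,d\mathfrak m$. The inequality $\log s\le s-1$ at $s=\sqrt{q/p}$ gives $(\sqrt p-\sqrt q)^2\le p\log(p/q)+q-p$. Using (2), the identity $a^2/4t+\lambda^2t=\lambda a$, and (5), we obtain

$$
\begin{aligned}
\int(\sqrt p-\sqrt q)^2\,d\mathfrak m\le\int p\log\frac pq\,d\mathfrak m
&\le\frac{a^2}{4t}+\lambda^2t-\lambda\big(P_tu(y)-P_tu(x)\big)\\
&\le a\,e^{-\rho^2/4t}.
\end{aligned}
\tag{6}
$$

*Step 3: compare exponential rates.* By (1), uniformly on bounded sets as $t\downarrow 0$,

$$
-4t\log p\to F:=d^2(y,\cdot),\qquad -4t\log q\to G:=d^2(x,\cdot)-2a\,(u-u(x))+a^2 .
$$

Suppose $F(z)\ne G(z)$. Then there are $\varepsilon>0$ and a ball $V$ around $z$ on which $|F-G|\ge\varepsilon$ and $F\le\rho^2-2\varepsilon$. On $V$ we have $|\log(q/p)|\to\infty$ uniformly. Hence, for small $t$,

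$$
(\sqrt p-\sqrt q)^2\ge \tfrac12\,p\ge\tfrac12\,e^{-(\rho^2-\varepsilon)/4t}\quad\text{on }V .
$$

Since $\mathfrak m(V)>0$, this contradicts (6). So $F(z)=G(z)$. Subtracting $(u(z)-u(y))^2=(u(z)-u(x)-a)^2$ from both sides gives $h(y,z)=h(x,z)$. ∎

## 4. Proof of Theorem B

### 4.1 The metric

A vertical line satisfies $d(\gamma(s),\gamma(t))=|s-t|$, and it lies in $U$ if it meets $U$. For each compact interval $J\subset I$, choose a number $r=r(J)$ with $0<r<\operatorname{dist}(J,\mathbb R\setminus I)$. If $x\in U$ and $u(x)\in J$, the ball $B_r(x)$ is connected and lies in $u^{-1}(I)$, so it lies in $U$. In particular, for such $x$,

$$
d_U(x,y)=d(x,y)\quad\text{whenever }d(x,y)<r.
\tag{7}
$$

**Claim.** *Let $\gamma,\sigma$ be vertical lines in $U$ with $d(\gamma(s_0),\sigma(t_0))<r$ for some $s_0,t_0\in J$. Then $H(s,t)=h(\gamma(s),\sigma(t))$ is constant on $J\times J$.*

By Lemma 1, whenever $s,t\in J$ and $d(\gamma(s),\sigma(t))<r$, both $H(\cdot,t)$ and $H(s,\cdot)$ are constant on $J$. Consider the continuous function $g(t)=H(t,t)=d^2(\gamma(t),\sigma(t))$. We have $g(t_0)=H(s_0,t_0)<r^2$. If $g(s)$ and $g(t)$ are both less than $r^2$, then

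$$
g(s)=H(s,t)=g(t).
$$

Thus $g$ takes exactly one value below $r^2$ on $J$, and by continuity it is constant. The displayed identity now proves the claim.

In particular, two vertical lines in $U$ that meet coincide. Fix $c\in I$ and let $Y=U\cap\{u=c\}$, which is closed in $X$. Identify $I\times Y$ with $U$ by sending $(t,y)$ to the point at height $t$ on the vertical line through $y$. Define

$$
\delta\big((s,y),(t,z)\big)=\sqrt{(s-t)^2+d^2(y,z)} .
$$

For $J\ni c$, the claim says that $d=\delta$ on $J\times Y$ whenever either of the two is less than $r$. So $d$ and $\delta$ define the same topology on $U$ and the same lengths of curves. Therefore $d_U$ is the length metric of $\delta$:

$$
d_U\big((s,y),(t,z)\big)^2=(s-t)^2+d_Y^2(y,z),
$$

where $d_Y$ is the length metric of $(Y,d)$. It is finite because $U$ is a connected open subset of a geodesic space.

By (7), $d_Y=d$ at distances below $r$. So $(Y,d_Y)$ is a complete, locally compact length space, hence proper and geodesic. The completion of $(U,d_U)$ is $\bar I\times Y$.

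### 4.2 The measure

By (7), slopes of functions on $U$ may be computed in the product metric. In particular $|\nabla u|=1$. Let $f$ be Lipschitz with compact support on $Y$, and regard it as a function on $I\times Y$. The reflection $s\mapsto2t-s$ shows that $f+u$ and $f-u$ have the same slope at $(t,y)$. Hence $\langle\nabla u,\nabla f\rangle=0$ almost everywhere.

Testing the harmonicity of $u$ with $\varphi(u)f$, where $\varphi\in C_c^\infty(I)$, now gives

$$
\int_U\varphi'(u)\,f\,d\mathfrak m=0 .
$$

So for $\psi\in C_c^\infty(I)$, the integral $\int_U\psi(u)f\,d\mathfrak m$ depends on $\psi$ only through $\int\psi\,dt$. Fix $\psi_0\ge0$ in $C_c^\infty(I)$ with integral $1$, and let $\mathfrak m_Y$ be the projection of $\psi_0(u)\,\mathfrak m|_U$ to $Y$. Then $\mathfrak m|_U=dt\otimes\mathfrak m_Y$. The measure $\mathfrak m_Y$ is locally finite and has full support.

A Lipschitz function on $Y$ has the same slope on $Y$ as on $I\times Y$. Since $X$ is infinitesimally Hilbertian, Fubini's theorem gives

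$$
\operatorname{lip}(f+g)^2+\operatorname{lip}(f-g)^2=2\operatorname{lip}(f)^2+2\operatorname{lip}(g)^2\qquad\mathfrak m_Y\text{-a.e.}
$$

for all Lipschitz $f,g$ on $Y$. The Cheeger energy of $Y$ is thus the $L^2$-relaxation of a quadratic form, so it is quadratic. That is, $Y$ is infinitesimally Hilbertian.

### 4.3 Curvature and dimension

We may assume $n:=N-1>0$, since RCD(0,1) implies RCD(0,3/2). Fix a nondegenerate compact interval $J\subset I$ with left endpoint $c$, and let $r=r(J)$.

**Lemma 2.** *$E_N$ is concave along every compactly supported $W_2$-geodesic $(\mu_t)_{t\in[0,1]}$ of $(J\times Y,d_U)$.*

*Proof.* Concavity of a real function is a local property. By (4), it is enough to show that short pieces of $(\mu_t)$ are $W_2$-geodesics of $(X,d)$.

Let $L$ be the length of the geodesic, and let $K$ be a compact set carrying every $\mu_t$. For $f_0\in C(K)$ and $y\in K$, consider the usual Hopf–Lax interpolation

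$$
f_t(y)=\min_{x\in K}\big\{f_0(x)+d_U^2(x,y)/t\big\}.
$$

By Kantorovich duality we can choose $f_0$ with $\int f_1\,d\mu_1-\int f_0\,d\mu_0=L^2$. The triangle and Cauchy–Schwarz inequalities give, for $s<t$ and $x,y\in K$,

$$
f_t(y)-f_s(x)\le\frac{d_U^2(x,y)}{t-s}.
\tag{8}
$$

Hence $\int f_t\,d\mu_t-\int f_s\,d\mu_s\le(t-s)L^2$. Equality must hold, because the increments over $[0,s]$, $[s,t]$ and $[t,1]$ add up to $L^2$.

All the $f_t$ take values in $[\min f_0,\max f_0]$. Suppose $(t-s)(\max f_0-\min f_0)\le r^2$. Then (8) also holds with $d$ in place of $d_U$: by (7) if $d(x,y)<r$, and trivially otherwise. Integrating against a $d$-optimal coupling gives $W_2^{d}(\mu_s,\mu_t)\ge(t-s)L$. The reverse inequality holds because $d\le d_U$. ∎

We lower the dimension by testing with intervals of varying length, as in [G1]. Let $(\nu_t)$ be a compactly supported $W_2$-geodesic of $Y$ whose endpoints have finite entropy. Put

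$$
v_t=E_n(\nu_t),\qquad \ell_t=(1-t)v_0+tv_1,\qquad \mu_t=\operatorname{Unif}[c,c+\varepsilon\ell_t]\otimes\nu_t .
$$

For small $\varepsilon>0$, the curve $(\mu_t)$ is a $W_2$-geodesic of $J\times Y$, being a product of geodesics. We have $E_N(\mu_t)=(\varepsilon\,\ell_t\,v_t^{\,n})^{1/N}$, which equals $\varepsilon^{1/N}v_t$ at $t=0$ and $t=1$. Lemma 2 gives $(\ell_tv_t^{\,n})^{1/N}\ge\ell_t$, that is,

$$
E_n(\nu_t)\ge(1-t)E_n(\nu_0)+tE_n(\nu_1).
\tag{9}
$$

**The case $N\ge2$.** If $Y$ is compact, as it is in Theorem A, then (9) is the criterion (4), so $Y$ is RCD(0,N−1).

For noncompact $Y$, we extend (9) to all endpoints of finite entropy in $\mathcal P_2(Y)$. Condition an optimal plan on the geodesics contained in a ball of radius $R$, and let $R\to\infty$. The endpoint entropies converge by dominated convergence. At intermediate times, use the $W_2$-lower semicontinuity of $\operatorname{Ent}$, which holds because $Y$ inherits polynomial volume growth from $X$.

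**The case $N<2$.** Let $y\in Y$ and $0<\eta<1$. Let $\nu_0$ and $\nu_1$ be the normalized restrictions of $\mathfrak m_Y$ to $B_\eta(y)$ and $B_1(y)$. Then $\nu_\eta$ is carried by $B_{3\eta}(y)$, so Jensen's inequality and (9) give

$$
\mathfrak m_Y(B_{3\eta}(y))\ge E_n(\nu_\eta)^n\ge\eta^n\,\mathfrak m_Y(B_1(y)).
$$

A nonconstant geodesic segment in $Y$ would contain the centres of at least $\text{const}/\eta$ disjoint balls of radius $3\eta$. Their total measure would be at least $\text{const}\cdot\eta^{n-1}$, which tends to infinity as $\eta\to0$. This is impossible inside a bounded set, so $Y$ is a point. Theorem B is proved. ∎

## 5. Proof of Theorem A

We use the maximum principle as in [CG, Ka, K]. Write $d_\alpha=d(\cdot,A_\alpha)$ and $u=d_2$. For $\beta\ne2$, put

$$
D_\beta=d(A_2,A_\beta),\qquad S_\beta=\{0<u<D_\beta\}\subset\Omega_2\cap\Omega_\beta .
$$

Since $\partial A_2=\partial\Omega_2$ is compact, $D_\beta=\min_{\partial A_2}d_\beta$ is positive and is realized by a geodesic. The interior of this geodesic lies in $S_\beta$.

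**Observation.** *If $W$ is open and connected and $S_\beta\subset W\subset\Omega_2\cap\Omega_\beta$, then $u+d_\beta=D_\beta$ on $\overline W$, and $W=S_\beta$ splits over $(0,D_\beta)$.*

Indeed, $u+d_\beta$ is superharmonic on $W$ and at least $D_\beta$, with equality on that geodesic. So it equals $D_\beta$ throughout $W$. It follows that $W=S_\beta$ and that $u$ is harmonic there. For $x\in W$, concatenate shortest paths from $A_2$ to $x$ and from $x$ to $A_\beta$. This path has length $D_\beta$, and $u$ increases along it by at least $D_\beta$. Its interior is therefore a vertical line through $x$, and Theorem B applies.

*Case (a).* Choose $\beta$ with $D_\beta$ minimal. Then $W=\bigcap_\alpha\Omega_\alpha$ contains $S_\beta$, and the observation applies. Suppose there is an index $\alpha\notin\{2,\beta\}$. Since $X$ is connected, there is a point $x\in\partial A_\alpha$. It lies in $\overline W$, because the finitely many sets $A_1,\dots,A_k$ are closed and disjoint. But $u(x)\ge D_\alpha\ge D_\beta$ and $d_\beta(x)>0$, contradicting $u+d_\beta=D_\beta$. So $k=2$ and $\beta=1$.

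*Case (b).* The observation with $W=\Omega_1\cap\Omega_2$ gives the splitting $W=S_1=(0,D_1)\times Y$. Suppose $k\ge3$. Then $A_3\subset W$, so $D_3<D_1$, and $S_3=(0,D_3)\times Y$ is connected. The observation applied to $S_3$ shows that $A_3$ contains $\{D_3\}\times Y=\{u=D_3\}$. So $u$ omits the value $D_3$ on the connected set $\Omega_3$. This is impossible, since $\Omega_3$ contains $A_2$, where $u=0$, and $A_1$, where $u\ge D_1$. ∎

### Two further consequences

For a ray $\gamma$, the Busemann function $b=\lim_{t\to\infty}(d(\cdot,\gamma(t))-t)$ is superharmonic by Laplacian comparison [G3]. Every $x\in X$ starts a ray along which $b$ decreases at unit rate, namely a limit of geodesics from $x$ to $\gamma(t)$.

**The half-line theorem** [K, Theorem 1.4]. *Let $\Omega$ be connected and mean convex, and let $u=d(\cdot,X\setminus\Omega)$. If some ray satisfies $u(\gamma(t))=t$ for all $t\ge 0$, then $\Omega$ splits over $(0,\infty)$.*

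Here $u+b\ge0$ vanishes on $\gamma$, so $u=-b$ is harmonic on $\Omega$. A shortest path from $X\setminus\Omega$ to $x$, followed by the ray from $x$, is a vertical line. Theorem B applies.

**Gigli's splitting theorem** [G1]. *If $X$ contains a line, then $X$ splits over $\mathbb R$.*

The two Busemann functions of the line satisfy $b^++b^-\ge0$, with equality on the line. So $u=b^-=-b^+$ is harmonic. The two rays from any point form a vertical line, and Theorem B applies.

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Bakry–Émery curvature-dimension condition and Riemannian Ricci curvature bounds*, Ann. Probab. 43 (2015), 339–404.

[BB] A. Björn, J. Björn, *Nonlinear Potential Theory on Metric Spaces*, EMS, 2011.

[C] J. Cheeger, *Differentiability of Lipschitz functions on metric measure spaces*, Geom. Funct. Anal. 9 (1999), 428–517.

[CG] J. Cheeger, D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971), 119–128.

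[CK] C. Croke, B. Kleiner, *A warped product splitting theorem*, Duke Math. J. 67 (1992), 571–574.

[EKS] M. Erbar, K. Kuwada, K.-T. Sturm, *On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces*, Invent. Math. 201 (2015), 993–1071.

[G1] N. Gigli, *The splitting theorem in non-smooth context*, arXiv:1302.5555.

[G2] N. Gigli, *An overview of the proof of the splitting theorem in spaces with non-negative Ricci curvature*, Anal. Geom. Metr. Spaces 2 (2014), 169–213.

[G3] N. Gigli, *On the differential structure of metric measure spaces and applications*, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

[GMa] N. Gigli, F. Marconi, *A general splitting principle on RCD spaces and applications to spaces with positive spectrum*, arXiv:2312.06252.

[GMo] N. Gigli, A. Mondino, *A PDE approach to nonlinear potential theory in metric measure spaces*, J. Math. Pures Appl. 100 (2013), 505–534.

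[GRS] N. Gigli, T. Rajala, K.-T. Sturm, *Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below*, J. Geom. Anal. 26 (2016), 2914–2929.

[JLZ] R. Jiang, H. Li, H. Zhang, *Heat kernel bounds on metric measure spaces and some applications*, Potential Anal. 44 (2016), 601–627.

[K] C. Ketterer, *Rigidity of mean convex subsets in non-negatively curved RCD spaces and stability of mean curvature bounds*, arXiv:2111.12020.

[Ka] A. Kasue, *Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary*, J. Math. Soc. Japan 35 (1983), 117–131.

[KKL] C. Ketterer, Y. Kitabeppu, S. Lakzian, *The rigidity of sharp spectral gap in non-negatively curved spaces*, Nonlinear Anal. 228 (2023), 113202.

[L] H. Li, *Dimension-free Harnack inequalities on RCD(K,∞) spaces*, J. Theoret. Probab. 29 (2016), 1280–1297.

[O] OpenAI, *Weak Hessian bounds along every geodesic in RCD spaces*, preprint, September 2026, github.com/openai/math.

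[R] T. Rajala, *Local Poincaré inequalities from stable curvature conditions on metric spaces*, Calc. Var. Partial Differential Equations 44 (2012), 477–494.
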